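# A linear algorithm for monotone inclusions over time-varying directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monotone inclusions over networks: each agent privately holds a maximally monotone operator and a Lipschitz monotone map, and the agents seek a zero of the sum. Min-max problems and convex programs with private constraints are special cases. Without strong monotonicity, existing methods for directed graphs resort to vanishing step-sizes or inner consensus loops. We propose an algorithm with constant step-sizes and one exchange per iteration. It mixes linearly with row- and column-stochastic weights and learns no eigenvector. On every uniformly strongly-connected sequence of directed graphs, the iterates converge to a solution and their running averages have an $O(1/k)$ gap. Convergence is geometric under an error bound. On time-varying undirected graphs, the algorithm solves min-max problems with convex-concave summands in $O(\chi LD^2/\varepsilon)$ rounds, after a warm-up whose length does not depend on $\varepsilon$. This matches the known lower bound and removes the logarithmic factors left open by Beznosikov, Rogozin, Kovalev and Gasnikov.

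**Keywords:** Monotone inclusions, min-max problems, directed graphs

## I. Introduction

In this paper, we consider monotone inclusions over multi-agent networks. Agent $i$ alone knows a maximally monotone operator $M_i$, accessed through its resolvent, and a Lipschitz monotone map $F_i$, which it can evaluate. The agents must find a zero of $\sum_i(M_i+F_i)$ by talking to their neighbors. On a fixed undirected graph, the problem is well understood. Decentralized ADMM [1] and PG-EXTRA [2] solve the minimization case with constant step-sizes. Malitsky and Tam [3] solve general inclusions with a constant step-size and one exchange per iteration; see also [4] for recent accelerated schemes. The methods in [1]–[3] are primal-dual splittings, which use both a consensus constraint and its adjoint.

Less is known when the graph changes. Consider $L$-smooth convex-concave problems on a set of diameter $D$, over time-varying undirected graphs with condition number $\chi$. Beznosikov et al. [5] give a lower bound of $\Omega(\chi LD^2/\varepsilon)$ communication rounds, and attain it up to logarithmic factors by running a gossip loop inside each iteration. They pose the removal of these factors as an open problem. This has been achieved under strong monotonicity [6], but passing to the merely monotone case by regularization restores a factor $\log(1/\varepsilon)$.

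Directed graphs add a further obstacle: the adjoint of a mixing step sends messages against the links, and primal-dual dynamics without it can be unstable [7]. For smooth, strongly-convex minimization, the AB method of Xin and Khan [8], also known as Push-Pull [9], avoids the adjoint. It mixes the estimates with a row-stochastic matrix and tracks the gradient with a column-stochastic one. The method extends to time-varying graphs [10] and to a common constraint [11], with strong convexity absorbing the network errors. Without such curvature, methods for directed graphs use vanishing step-sizes [12], or inner consensus loops that lengthen with the accuracy [13], [14]. To our knowledge, it has remained open whether general monotone inclusions can be solved with constant step-sizes and one exchange per iteration over a directed graph, even a fixed one.

We answer this question affirmatively for time-varying directed graphs. The same algorithm closes the logarithmic gap in [5] for convex-concave summands. Section II develops the algorithm and relates it to earlier work, and Section III contains the analysis. Section IV shows that adding extrapolation to AB does not suffice, and Section V concludes.

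**Basic Notation:** Local vectors $x_i\in\mathbb R^p$ are stacked as the rows of an array $\mathbf x$, with mean $\bar x=\frac1n\sum_i x_i$. We write $\mathbf 1$ for the all-ones vector in $\mathbb R^n$. For $w\in\mathbb R^n$ and $a\in\mathbb R^p$, the array $wa$ has rows $w_ia$, and $w^\top\mathbf x=\sum_iw_ix_i$. The Euclidean norm is $|\cdot|$. For arrays, we use $\langle\mathbf x,\mathbf y\rangle=\frac1n\sum_i x_i\cdot y_i$ and its norm $\|\cdot\|$. Thus $\|\mathbf 1a\|=|a|$, $|\bar x|\le\|\mathbf x\|$, and $\|\mathbf x-\mathbf 1\bar x\|\le\|\mathbf x-\mathbf 1a\|$ for every $a$. The spectral norm is $\|\cdot\|_2$. For a sequence of matrices, $W_{j:k}=W_{j-1}\cdots W_k$ and $W_{k:k}=I$.

## II. Algorithm Development

Consider $n\ge2$ agents that communicate at time $k$ over a directed graph $\mathcal G_k$. With $T_i=M_i+F_i$, they wish to solve

$$\text{P1:}\qquad\text{find }x^*\in\mathbb R^p\text{ such that }0\in\sum_{i=1}^nT_i(x^*).$$

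We call $(x^*,\mathbf h^*)$ a *solution pair* if $h_i^*\in T_i(x^*)$ for all $i$ and $\bar h^*=0$. The set of solution pairs is denoted by $\mathcal S$.

**Assumption 1.** Every $\mathcal G_k$ has all self-loops, and the union of any $C$ consecutive graphs is strongly connected. The matrix $A_k$ is row-stochastic and $B_k$ is column-stochastic. Their $(i,j)$ entries are at least $\mu>0$ if $j$ sends to $i$ at time $k$, and are zero otherwise.

**Assumption 2.** Each $M_i$ is maximally monotone. Each $F_i$ is monotone and $L$-Lipschitz on a closed set $\mathcal Z$ that contains the domains of all the $M_i$. Problem P1 has a solution.

As usual, the weights can be built from local in-degrees and out-degrees.

**Algorithm description:** Let $\mathbf F(k)$ have rows $F_i(x_i(k))$. Start from any $\mathbf v(0)=\mathbf x(0)=\mathbf x(-1)$ with rows in $\mathcal Z$, and from $\mathbf s(0)=\mathbf h(0)=\mathbf y(0)=\mathbf t(0)=0$. Given positive constants $\theta,\lambda,\gamma,\eta$, iterate

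$$
\begin{aligned}
\mathbf v(k+1)&=A_k\mathbf v(k)-\theta\,\mathbf t(k), &&\text{(1a)}\\
\mathbf s(k+1)&=A_k\mathbf s(k)+\mathbf v(k)-\lambda\,\mathbf y(k), &&\text{(1b)}\\
\mathbf q(k)&=\mathbf s(k+1)-\mathbf s(k)+\gamma\big(\mathbf h(k)-2\mathbf F(k)+\mathbf F(k-1)\big), &&\text{(1c)}\\
x_i(k+1)&=(I+\gamma M_i)^{-1}q_i(k),\qquad i=1,\dots,n, &&\text{(1d)}\\
\mathbf h(k+1)&=\gamma^{-1}\big(\mathbf q(k)-\mathbf x(k+1)\big)+\mathbf F(k+1), &&\text{(1e)}\\
\mathbf y(k+1)&=B_k\mathbf y(k)+\mathbf h(k+1)-\mathbf h(k), &&\text{(1f)}\\
\mathbf t(k+1)&=B_k\mathbf t(k)+\mathbf v(k+1)-\mathbf v(k)+\eta\,\mathbf y(k). &&\text{(1g)}
\end{aligned}
$$

Only values from time $k$ are mixed, so one exchange of four vectors suffices. Each agent computes one resolvent and one value of $F_i$. By (1d) and (1e), $h_i(k)\in T_i(x_i(k))$ for all $k\ge1$.

The two kinds of weights have separate roles. The column-stochastic steps conserve sums, so $\bar v-\bar t$ moves by exactly $-\eta\bar h$, whatever the graphs do. The row-stochastic steps keep the rows of $\mathbf s$ close together. The agents work with the increment of $\mathbf s$, so their disagreement is the *time difference* of a small quantity. This structure matters because, in the energy balance, disagreement is multiplied by a distance to the solution. Without strong monotonicity, nothing absorbs that product directly, but a time difference can be summed by parts.

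**Relation with existing work:** With $\mathbf h(k)$ the array of local gradients, the AB method [8] reads

$$\mathbf x(k+1)=A\mathbf x(k)-\eta\mathbf y(k),\qquad \mathbf y(k+1)=B\big(\mathbf y(k)+\mathbf h(k+1)-\mathbf h(k)\big).\tag{2}$$

Eq. (1f) is its tracker. Eqs. (1a) and (1g) form a second copy of AB, applied to a quadratic with a moving center; this is close to surplus consensus [15]. Cascaded trackers appear in [16], and accumulating communication errors on time-varying graphs is related to the error feedback in [17]. The local steps (1c)–(1e) combine a Douglas–Rachford update with the reflection of [18], as in [19]. Passivity arguments like ours have been used on undirected graphs in [20]. The new element is a linear network filter, Eqs. (1a), (1b), (1f) and (1g), that satisfies the dissipation inequality of Lemma 6 on time-varying directed graphs.

**Remarks:** The parameter $\gamma$ depends only on $L$, and is arbitrary when $L=0$. As in [8], the other step-sizes must be small relative to constants of the network. The variable $\mathbf s(k)$ may grow linearly in $k$. The agents can store and send $\mathbf s(k)/k$ instead, which converges to $\mathbf 1x^*$; see the proof of Theorem 1.

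## III. Convergence Analysis

In the proofs, we often drop the index $k$ and mark values at time $k+1$ by a plus sign.

### A. Auxiliary relations

We begin with standard bounds on products of the weights, cf. [21]. Let $w(0)=\mathbf 1$ and $w(k+1)=B_kw(k)$.

**Lemma 1.** *There are constants $c\ge1$, $\sigma\in(0,1)$, $\delta\in(0,1]$ and probability vectors $\pi(k)$, with $\pi(k+1)^\top A_k=\pi(k)^\top$, such that for all $j\ge k\ge 0$,*

$$\|A_{j:k}-\mathbf 1\pi(k)^\top\|_2\le c\sigma^{j-k},\qquad\|B_{j:k}-\tfrac1nw(j)\mathbf 1^\top\|_2\le c\sigma^{j-k},\tag{3}$$

$$\max\big\{\|A_k\|_2,\ \|\mathbf 1\pi(k)^\top\|_2,\ \|\tfrac1nw(k)\mathbf 1^\top\|_2\big\}\le c,\qquad \min_iw_i(k)\ge\delta.\tag{4}$$

*Proof.* Let $N=(n-1)C$. The set of agents reached from a given agent never shrinks, and it gains a member every $C$ steps until it contains everyone. Hence all entries of $A_{k+N:k}$ and $B_{k+N:k}$ are at least $\mu^N$.

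A row-stochastic matrix maps a vector to one whose entries lie in the original range. If all its entries are at least $\mu^N$, it shortens that range by the factor $\sigma^N:=1-\mu^N$. So the entries of each column of $A_{j:k}$ lie in intervals that are nested in $j$ and have length at most $\sigma^{j-k-N}$. Their limits define $\pi(k)$, and $A_{j:k}=A_{j:k+1}A_k$ gives the stated recursion.

The same argument applied to $B_{j:k}^\top$ bounds the range of each row of $B_{j:k}$. Since $w(k)/n$ is a probability vector, $w_i(j)/n$ is a convex combination of the entries of row $i$. Thus (3) holds with $c=n\sigma^{-N}$.

The matrices in (4) are row- or column-stochastic, so their norms are at most $\sqrt n$. Finally, $w_i(k)\ge\mu^k$ for all $k$, and $w_i(k)\ge n\mu^N$ for $k\ge N$. We take $\delta=\mu^N$. ∎

From now on, we use only Lemma 1 and the identities $A_k\mathbf 1=\mathbf 1$ and $\mathbf 1^\top B_k=\mathbf 1^\top$. By (4), $|\pi(k)^\top\mathbf x|\le c\|\mathbf x\|$ and $\|w(k)a\|\le c|a|$, so

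$$\beta_k:=\pi(k+1)^\top w(k)\in[\delta,c^2].$$

We choose the parameters in the following order, without attempting to optimize the constants:

$$
\begin{gathered}
\ell_1=\frac{4c^2}{1-\sigma},\qquad \ell_2=\frac{2c^2(\ell_1+1)}{\delta},\qquad 0<\theta\le\frac{1-\sigma}{2c^2(\ell_1+\ell_2+1)},\\
\tau=\frac{4}{\theta\delta},\qquad K_1=c^2\big(1+\tau(\ell_2+c)\big),\qquad 0<\kappa\le\frac{\delta}{15\tau^2K_1^2},\qquad K=\frac{4c^2\tau^2}{\kappa},\\
\gamma>0,\quad \gamma L\le\frac1{100},\qquad 0<\lambda\le\frac{\kappa\gamma}{50K^2},\qquad\eta=\kappa\lambda.
\end{gathered}\tag{5}
$$

Following [8], we measure the two mixing processes in different ways. Define the seminorms

$$\|\mathbf x\|_{A,k}=\sup_{j\ge k}\sigma^{k-j}\|(A_{j:k}-\mathbf 1\pi(k)^\top)\mathbf x\|,\qquad \|\mathbf x\|_{B,k}=\sup_{j\ge k}\sigma^{k-j}\|(B_{j:k}-\tfrac1nw(j)\mathbf 1^\top)\mathbf x\|.$$

**Lemma 2.** *For all $\mathbf x$, $a$ and $k$, we have $\|\mathbf 1a\|_{A,k}=0$ and*

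$$\|\mathbf x-\mathbf 1\pi(k)^\top\mathbf x\|\le\|\mathbf x\|_{A,k}\le c\|\mathbf x\|,\qquad\|A_k\mathbf x\|_{A,k+1}\le\sigma\|\mathbf x\|_{A,k},$$

$$\|\mathbf x-w(k)\bar x\|\le\|\mathbf x\|_{B,k}\le c\|\mathbf x\|,\qquad\|B_k\mathbf x\|_{B,k+1}\le\sigma\|\mathbf x\|_{B,k}.$$

*Proof.* The first claim follows from $A_{j:k}\mathbf 1=\mathbf 1$. The lower bounds are the terms $j=k$, and the upper bounds follow from (3). The contractions follow from $\pi(k+1)^\top A_k=\pi(k)^\top$ and $\mathbf 1^\top B_k=\mathbf 1^\top$. ∎

Column-stochasticity gives two exact identities.

**Lemma 3.** *We have $\bar y(k)=\bar h(k)$. Let $\xi(k)=\bar v(k)-\bar t(k)$ and $z(k)=\xi(k)-\eta\bar h(k)$. Then $\xi(k+1)=z(k)$, and*

$$z(0)=\bar x(0),\qquad z(k+1)=z(k)-\eta\bar h(k+1).\tag{6}$$

*Proof.* Take means in (1f) and (1g), and use the initial conditions. ∎

We next show that every row of $\mathbf v$ follows $\xi$. The proof adapts the three-dimensional matrix inequality of [8]. Let

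$$\alpha(k)=\big(\|\mathbf v(k)\|_{A,k},\ |\pi(k)^\top\mathbf v(k)-\xi(k)|,\ \|\mathbf t(k)\|_{B,k}\big)^\top,\qquad E_k=(\ell_1,\ell_2,1)\,\alpha(k).$$

**Lemma 4.** *We have $\|\mathbf v(k)-\mathbf 1\xi(k)\|\le E_k$ and*

$$E_{k+1}\le(1-2/\tau)E_k+(\ell_2+c)\eta\|\mathbf y(k)\|.$$

*Proof.* By Lemma 2, $|\bar t|=|\bar v-\xi|\le\|\mathbf v-\mathbf 1\xi\|\le\alpha_1+\alpha_2\le E$. Hence $\|\mathbf t\|\le\alpha_3+c|\bar t|\le c(\alpha_1+\alpha_2+\alpha_3)$.

Eq. (1a) gives $\alpha_1^+\le\sigma\alpha_1+c\theta\|\mathbf t\|$. Since $A_k-I$ annihilates $\mathbf 1$, it also gives $\|\mathbf v^+-\mathbf v\|\le2c\alpha_1+\theta\|\mathbf t\|$. Then (1g) yields

$$\alpha_3^+\le\sigma\alpha_3+2c^2\alpha_1+c\theta\|\mathbf t\|+c\eta\|\mathbf y\|.$$

For $\alpha_2$, use $\bar t=(\pi^\top\mathbf v-\xi)+(\bar v-\pi^\top\mathbf v)$ to write

$$(\pi^+)^\top\mathbf v^+-\xi^+=(1-\theta\beta_k)(\pi^\top\mathbf v-\xi)-\theta\beta_k(\bar v-\pi^\top\mathbf v)-\theta(\pi^+)^\top(\mathbf t-w\bar t)+\eta\bar y.$$

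Since $\theta\beta_k\le\theta c^2\le1$, we obtain the entry-wise inequality

$$\alpha^+\le\begin{bmatrix}\sigma+\theta c^2&\theta c^2&\theta c^2\\ \theta c^2&1-\theta\delta&\theta c^2\\ 2c^2+\theta c^2&\theta c^2&\sigma+\theta c^2\end{bmatrix}\alpha+\eta\|\mathbf y\|\begin{bmatrix}0\\1\\c\end{bmatrix}.$$

Multiply the matrix on the left by $(\ell_1,\ell_2,1)$. By (5), the three resulting entries are at most

$$\ell_1-c^2=\ell_1\Big(1-\frac{1-\sigma}4\Big),\qquad\ell_2\Big(1-\frac{\theta\delta}2\Big),\qquad\frac{1+\sigma}2.$$

The lemma follows from $2/\tau=\theta\delta/2\le(1-\sigma)/4$. ∎

We now collect all the network errors. Define $\rho=1-1/\tau$, $\mathbf u(k)=\mathbf s(k)-\mathbf 1\pi(k)^\top\mathbf s(k)$, and

$$
\begin{gathered}
r_k=|\bar h(k)|,\qquad d_k=\|\mathbf h(k+1)-\mathbf h(k)\|,\qquad Y_k=\|\mathbf y(k)\|_{B,k},\\
X_k=\frac{\|\mathbf s(k)\|_{A,k}}\lambda+\frac{c\tau E_k}\eta,\qquad S_k=(r_k^2+X_k^2+Y_k^2)^{1/2}.
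\end{gathered}
$$

**Lemma 5.** *For all $k$, we have $\|\mathbf u(k)\|\le\lambda X_k$ and*

$$X_{k+1}\le\rho X_k+K_1(r_k+Y_k),\qquad Y_{k+1}\le\rho Y_k+cd_k,\qquad r_{k+1}\le r_k+d_k.\tag{7}$$

*Moreover, for some $\psi(k)$ with $|\psi(k)|\le\lambda(\kappa r_k+\kappa X_k+cY_k)$,*

$$\mathbf s(k+1)-\mathbf s(k)=\mathbf 1\big(z(k)-\lambda\beta_k\bar h(k)+\psi(k)\big)+\mathbf u(k+1)-\mathbf u(k).\tag{8}$$

*In particular,*

$$\|\mathbf s(k+1)-\mathbf s(k)-\mathbf 1z(k)\|\le\lambda KS_k.\tag{9}$$

*Proof.* The bounds on $\mathbf u$ and $Y^+$ follow from Lemma 2, (1f) and $\sigma\le\rho$. The bound on $r^+$ is the triangle inequality.

Lemmas 2 and 3 give $\|\mathbf y\|\le c(r+Y)$. The seminorm $\|\cdot\|_{A,k+1}$ vanishes on $\mathbf 1\xi$, so (1b) gives

$$\|\mathbf s^+\|_{A,k+1}\le\sigma\|\mathbf s\|_{A,k}+cE+c^2\lambda(r+Y).$$

Divide by $\lambda\ge\eta$, and add $c\tau/\eta$ times the inequality of Lemma 4. Since $c+c\tau(1-2/\tau)=\rho c\tau$, this is the bound on $X^+$.

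Next, $(\pi^+)^\top\mathbf s^+-\pi^\top\mathbf s=(\pi^+)^\top(\mathbf v-\lambda\mathbf y)$. Hence (8) holds with

$$\psi=\eta\bar h+(\pi^+)^\top(\mathbf v-\mathbf 1\xi)-\lambda(\pi^+)^\top(\mathbf y-w\bar h).$$

Thus $|\psi|\le\eta r+cE+c\lambda Y$, and $cE\le\eta X$. Finally, (7) and (8) bound the left side of (9) by

$$\lambda\big(c^2r+r+X+cY+2X+K_1(r+Y)\big)\le8\lambda K_1S\le\lambda KS.\qquad∎$$

The next lemma is the key step. It concerns the network filter alone, and holds for any input sequence $\mathbf h(k)$. Let

$$Q_k=\kappa r_k^2+3\kappa\tau X_k^2+\frac{2\tau}{\kappa}Y_k^2,\qquad\text{so that}\qquad\kappa S_k^2\le Q_k\le KS_k^2.$$

**Lemma 6.** *Fix $a\in\mathbb R^p$ and an array $\mathbf b$ with $\bar b=0$, and set*

$$H_k=\frac{|z(k)-a|^2}{2\eta}-\langle\mathbf h(k)-\mathbf b,\mathbf u(k)\rangle+\lambda Q_k.$$

*Then*

$$\langle\mathbf h(k+1)-\mathbf b,\ \mathbf s(k+1)-\mathbf s(k)-\mathbf 1a\rangle\le H_k-H_{k+1}-\eta S_k^2+\lambda Kd_k^2.\tag{10}$$

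*Proof.* Eq. (6) and summation by parts give

$$\bar h^+\cdot(z-a)=\frac{|z-a|^2-|z^+-a|^2}{2\eta}+\frac\eta2(r^+)^2,$$

$$\langle\mathbf h^+-\mathbf b,\mathbf u^+-\mathbf u\rangle=\langle\mathbf h^+-\mathbf b,\mathbf u^+\rangle-\langle\mathbf h-\mathbf b,\mathbf u\rangle-\langle\mathbf h^+-\mathbf h,\mathbf u\rangle.$$

By (8) and $\bar b=0$, the left side of (10) therefore equals $(H-\lambda Q)-(H^+-\lambda Q^+)+R$, where

$$R=\frac\eta2(r^+)^2+\bar h^+\cdot(\psi-\lambda\beta_k\bar h)-\langle\mathbf h^+-\mathbf h,\mathbf u\rangle.$$

It remains to show that $R/\lambda+\kappa S^2\le Q-Q^++Kd^2$. Lemma 5 and $\beta_k\in[\delta,c^2]$ give

$$R/\lambda\le\tfrac\kappa2(r+d)^2+(r+d)(\kappa r+\kappa X+cY)-\delta r^2+c^2rd+dX.$$

By Young's inequality,

$$
\begin{gathered}
\tfrac12(r+d)^2+(r+d)(r+X)\le3r^2+2d^2+X^2,\qquad dX\le\kappa X^2+d^2/\kappa,\\
crY+c^2rd\le\tfrac\delta4r^2+\tfrac{2c^4}{\delta}(Y^2+d^2),\qquad cdY\le c(Y^2+d^2).
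\end{gathered}
$$

Hence

$$R/\lambda+\kappa S^2\le\Big(4\kappa-\frac{3\delta}4\Big)r^2+3\kappa X^2+\frac{4c^4}\delta Y^2+\Big(\frac{5c^4}\delta+\frac1\kappa\Big)d^2.\tag{11}$$

By convexity, $(\rho f+g)^2\le\rho f^2+\tau g^2$ for real $f,g$. So (7) implies

$$
\begin{aligned}
X^2&\le\tau\big(X^2-(X^+)^2\big)+2\tau^2K_1^2(r^2+Y^2),\\
Y^2&\le\tau\big(Y^2-(Y^+)^2\big)+\tau^2c^2d^2,\\
0&\le\big(r^2-(r^+)^2\big)+r^2+2d^2.
\end{aligned}
$$

Substitute the first line into (11), and add $\kappa$ times the third. By (5), $6\kappa\tau^2K_1^2\le2\delta/5$ and $\kappa\le\delta/(15c^4)$. Outside the telescoping differences, the coefficient of $r^2$ is then at most $\delta/3+2\delta/5-3\delta/4<0$. The coefficients of $Y^2$ and $d^2$ are at most $2/\kappa$. Substituting the second line for $Y^2$ completes the proof, since $2(1+\tau^2c^2)/\kappa\le K$. ∎

We turn to the local steps. With $\mathbf e(k)=\mathbf F(k)-\mathbf F(k-1)$, Eqs. (1c) and (1e) give

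$$\mathbf x^+=\mathbf s^+-\mathbf s-\gamma(\mathbf h^+-\mathbf h)+\gamma(\mathbf e^+-\mathbf e).\tag{12}$$

Define $P_k=\|\mathbf x(k)-\mathbf 1z(k)\|+\frac14\|\mathbf x(k)-\mathbf x(k-1)\|$.

**Lemma 7.** *We have $\gamma\|\mathbf e(k)\|\le P_k/25$ and*

$$P_{k+1}^2\le\tfrac13P_k^2+18\lambda^2K^2S_k^2+18\gamma^2d_k^2.$$

*Proof.* The first bound follows from $\gamma L\le1/100$. For the second, put

$$\Xi=\lambda KS+\gamma d,\qquad O=\|\mathbf x-\mathbf 1z\|,\qquad J=\|\mathbf x^+-\mathbf 1z\|.$$

Then $\|\mathbf x^+-\mathbf x\|\le J+O$, and $O^+\le J+\eta(r+d)\le J+\Xi$. By (9) and (12),

$$J\le\Xi+\tfrac1{100}\big(J+O+\|\mathbf x(k)-\mathbf x(k-1)\|\big)\le\Xi+\tfrac1{100}J+\tfrac4{100}P.$$

So $J\le(100\,\Xi+4P)/99$, and

$$P^+\le\tfrac54J+\Xi+\tfrac14O\le\tfrac13P+\tfrac73\Xi.$$

By convexity, $(P^+)^2\le\frac13P^2+\frac{49}6\Xi^2$. The claim follows from $\Xi^2\le2\lambda^2K^2S^2+2\gamma^2d^2$. ∎

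The last step joins the network and the local inequalities. For $a\in\mathbb R^p$ and $\bar b=0$, define

$$V_k(a,\mathbf b)=H_k+\frac\gamma2\|\mathbf h(k)-\mathbf b\|^2-\gamma\langle\mathbf h(k)-\mathbf b,\mathbf e(k)\rangle+\frac{P_k^2}{100\gamma}.$$

**Lemma 8.** *For all $k\ge0$,*

$$\langle\mathbf h(k+1)-\mathbf b,\mathbf x(k+1)-\mathbf 1a\rangle\le V_k-V_{k+1}-\frac\eta2S_k^2-\frac{P_k^2}{375\gamma}.\tag{13}$$

*Moreover,*

$$\frac\gamma4\|\mathbf h(k)-\mathbf b\|^2+\frac\eta2S_k^2+\frac{P_k^2}{200\gamma}\ \le\ V_k-\frac{|z(k)-a|^2}{2\eta}\ \le\ \gamma\|\mathbf h(k)-\mathbf b\|^2+2\lambda KS_k^2+\frac{P_k^2}{50\gamma}.\tag{14}$$

*Proof.* Insert (12) into the left side of (13), and apply (10). For the remaining terms, use

$$2\langle\mathbf h^+-\mathbf b,\mathbf h^+-\mathbf h\rangle=\|\mathbf h^+-\mathbf b\|^2-\|\mathbf h-\mathbf b\|^2+d^2,$$

and sum the term in $\mathbf e^+-\mathbf e$ by parts. The left side of (13) is then at most

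$$V-V^+-\eta S^2+\Big(\lambda K-\frac\gamma2\Big)d^2-\gamma\langle\mathbf h^+-\mathbf h,\mathbf e\rangle+\frac{(P^+)^2-P^2}{100\gamma}.$$

By Lemma 7, the inner-product term is at most $dP/25\le\gamma d^2/10+P^2/(250\gamma)$. The last term is at most

$$-\frac{P^2}{150\gamma}+0.18\,\frac{\lambda^2K^2}{\gamma}S^2+0.18\,\gamma d^2.$$

By (5), $\lambda K\le\gamma/50$ and $\lambda^2K^2/\gamma\le\eta/50$. The total coefficient of $d^2$ is thus at most $-\gamma/5$, and (13) follows.

For (14), Lemmas 5 and 7 give

$$|\langle\mathbf h-\mathbf b,\mathbf u+\gamma\mathbf e\rangle|\le\frac\gamma4\|\mathbf h-\mathbf b\|^2+\frac2\gamma\Big(\lambda^2S^2+\frac{P^2}{625}\Big).$$

Combine this with $2\lambda^2/\gamma\le\eta/2$ and $\eta S^2\le\lambda Q\le\lambda KS^2$. ∎

### B. Main results

We now state the convergence theorem. Let $\hat{\mathbf x}(k)=\frac1k\sum_{l=1}^k\mathbf x(l)$, and let $\check x(k)$ be the mean of its rows. Set $\Theta=\lambda Q_0+P_0^2/(100\gamma)$. This constant is zero when the agents start from a common point.

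**Theorem 1.** *Let Assumptions 1 and 2 hold, and let the parameters satisfy (5).*

*(i) There is a solution pair $(x^*,\mathbf h^*)$ such that $x_i(k)\to x^*$ and $h_i(k)\to h_i^*$ for every $i$.*

*(ii) We have $\|\hat{\mathbf x}(k)-\mathbf 1\check x(k)\|=O(1/k)$. For all $k\ge1$, all $a\in\mathbb R^p$ and all $\mathbf b$ with $\bar b=0$,*

$$\frac1k\sum_{l=1}^k\langle\mathbf h(l)-\mathbf b,\mathbf x(l)-\mathbf 1a\rangle\le\frac1k\left(\frac{|\bar x(0)-a|^2}{2\eta}+\frac\gamma2\|\mathbf b\|^2+\Theta\right).\tag{15}$$

*In particular, if $m_i\in T_i(a)$ for all $i$, the gap $\bar m\cdot(\check x(k)-a)$ is at most the right side of (15) with $\mathbf b=\mathbf m-\mathbf 1\bar m$.*

*(iii) Suppose that there is a constant $\varkappa$ such that*

$$\operatorname{dist}\big((\bar x,\mathbf h),\mathcal S\big)\le\varkappa\big(\|\mathbf x-\mathbf 1\bar x\|+|\bar h|\big)\tag{16}$$

*whenever $h_i\in T_i(x_i)$ for all $i$ and $\|\mathbf x-\mathbf 1\bar x\|+|\bar h|$ is sufficiently small. Then the convergence in (i) is geometric.*

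*Proof.* (i) If $(a,\mathbf b)\in\mathcal S$, the left side of (13) is nonnegative by monotonicity. Hence $V_k(a,\mathbf b)$ is nonincreasing and, by (14), nonnegative. It follows that $S_k\to0$, $P_k\to0$, and $(z(k),\mathbf h(k))$ is bounded.

Let $(x^*,\mathbf h^*)$ be a cluster point of this sequence. Since $P_k\to0$, every $x_i(k)$ tends to $x^*$ along the same subsequence. The graph of $M_i$ is closed and $F_i$ is continuous on $\mathcal Z$, so $h_i^*\in T_i(x^*)$. Since $r_k\to0$, we have $\bar h^*=0$. Thus $(x^*,\mathbf h^*)\in\mathcal S$.

By the upper bound in (14), $V_k(x^*,\mathbf h^*)\to0$ along the subsequence. This sequence is nonincreasing, so it tends to zero. The lower bound in (14) gives (i).

(ii) Sum (13), and use $V_k\ge0$. Since $\mathbf h(0)=\mathbf u(0)=\mathbf e(0)=0$, the value $V_0$ equals the bracket in (15). This proves (15). For $\mathbf b=\mathbf m-\mathbf 1\bar m$, monotonicity gives

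$$\langle\mathbf h(l)-\mathbf b,\mathbf x(l)-\mathbf 1a\rangle\ge\bar m\cdot(\bar x(l)-a),$$

and averaging over $l$ yields the gap bound. Summing (12) gives

$$k\hat{\mathbf x}(k)=\mathbf s(k)-\gamma\mathbf h(k)+\gamma\mathbf e(k).$$

Hence $k\|\hat{\mathbf x}-\mathbf 1\check x\|\le\|\mathbf u\|+\gamma\|\mathbf h\|+\gamma\|\mathbf e\|$, which is bounded. The same identity shows that $\mathbf s(k)/k\to\mathbf 1x^*$.

(iii) Let $V_k^*$ be the infimum of $V_k$ over $\mathcal S$. By (13), $V_k^*-V_{k+1}^*\ge C_1(S_k^2+P_k^2)$ for some $C_1>0$.

For large $k$, (16) applies to $(\mathbf x(k),\mathbf h(k))$, and its right side is at most $\varkappa(P_k+S_k)$. Also $|z(k)-\bar x(k)|\le P_k$. So (14) gives $V_k^*\le C_2(S_k^2+P_k^2)$ for some $C_2>C_1$. Therefore $V_{k+1}^*\le(1-C_1/C_2)V_k^*$ for large $k$.

For any $(a,\mathbf b)\in\mathcal S$, the sequence $V_l(a,\mathbf b)$ is nonincreasing. By (14), both $(z(k),\mathbf h(k))$ and its limit thus lie within a fixed multiple of $V_k(a,\mathbf b)^{1/2}$ of $(a,\mathbf b)$. Taking the infimum shows that their distance is $O(\sqrt{V_k^*})$. The same bound holds for $P_k$, which proves (iii). ∎

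Condition (16) covers two familiar cases.

- **Polyhedral problems.** Suppose the graph of each $T_i$ is a finite union of polyhedra, as in linear and convex quadratic programs, the lasso, and matrix games. A set-valued map with such a graph is locally upper Lipschitz [22]. Apply this at the origin to the map that sends $(\mathbf f,g)$ to $\{(a,\mathbf h):h_i\in T_i(a+f_i)\ \forall i,\ \bar h=g\}$. This gives (16).
- **Strongly monotone problems.** Suppose $M_i=0$ and $\frac1n\sum_iF_i$ is strongly monotone with modulus $\mu_F$. Then $\mu_F|\bar x-x^*|\le|\bar h|+L\|\mathbf x-\mathbf 1\bar x\|$ and $\|\mathbf h-\mathbf h^*\|\le L\|\mathbf x-\mathbf 1x^*\|$. This gives (16), and includes the problem class of [8].

We now specialize to the setting of [5]. Write $x=(x',x'')$, and let $\mathcal Z=\mathcal Z'\times\mathcal Z''$ be compact and convex, with diameter $D$. Let each $\phi_i$ be convex-concave, with $F_i=(\nabla_{x'}\phi_i,-\nabla_{x''}\phi_i)$ being $L$-Lipschitz on $\mathcal Z$. Let $M_i$ be the normal cone of $\mathcal Z$, so that (1d) is a projection. A saddle point exists by compactness, so Assumption 2 holds.

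For $\phi=\frac1n\sum_i\phi_i$, define

$$\operatorname{gap}(x)=\max_{a\in\mathcal Z}\ \big[\phi(x',a'')-\phi(a',x'')\big].$$

Start all agents at $x^0\in\mathcal Z$, and let $\zeta=\|\mathbf F(0)-\mathbf 1\bar F(0)\|$ measure their initial heterogeneity.

**Theorem 2.** *(i) Under Assumption 1 and (5), for all $k\ge1$,*

$$\operatorname{gap}(\check x(k))\le\frac1k\left(\frac{D^2}{2\eta}+\gamma\big(\zeta^2+2L^2D^2\big)\right).\tag{17}$$

*(ii) Suppose instead that each round has a symmetric positive semidefinite gossip matrix $\mathcal L_j$, supported on the current graph, with kernel spanned by $\mathbf 1$. Let the ratio of its largest to its smallest nonzero eigenvalue be at most $\chi$. Then, for $0<\varepsilon\le LD^2$, a gap of $\varepsilon$ is reached with $O(LD^2/\varepsilon)$ operator evaluations and projections per agent, and with*

$$O\left(\frac{\chi LD^2}{\varepsilon}+\chi\ln\Big(1+\frac{\zeta}{LD}\Big)\right)$$

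*communication rounds. The implied constants are absolute.*

*Proof.* (i) Fix $a\in\mathcal Z$. The function $\varphi_i(x)=\phi_i(x',a'')-\phi_i(a',x'')$ is convex on $\mathcal Z$. For $h_i\in T_i(x_i)$, convexity-concavity and the normal-cone inequality give

$$\varphi_i(x_i)\le F_i(x_i)\cdot(x_i-a)\le h_i\cdot(x_i-a).$$

Let $g_i=\nabla\varphi_i(\check x(k))$ and $\mathbf b=\mathbf g-\mathbf 1\bar g$. Linearize $\varphi_i$ at $\check x(k)$, and average over $i$ and $l$. Since $\langle\mathbf g,\hat{\mathbf x}-\mathbf 1\check x\rangle=\langle\mathbf b,\hat{\mathbf x}-\mathbf 1a\rangle$, we obtain

$$\frac1n\sum_i\varphi_i(\check x(k))\le\frac1k\sum_{l=1}^k\langle\mathbf h(l)-\mathbf b,\mathbf x(l)-\mathbf 1a\rangle.$$

Each of the two blocks of $g_i$ is a block of $F_i$ at a point of $\mathcal Z$. Hence $|g_i-F_i(x^0)|\le\sqrt2LD$, and $\|\mathbf b\|\le\zeta+\sqrt2LD$. Now apply (15), with $\Theta=0$, and maximize over $a$.

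(ii) Each matrix $I-\mathcal L_j/\|\mathcal L_j\|_2$ has unit row and column sums, and lies within $1-1/\chi$ of $\frac1n\mathbf 1\mathbf 1^\top$ in spectral norm. Let $A_k=B_k$ be the product of $\lceil\chi\rceil$ consecutive such matrices. It lies within $1/2$ of $\frac1n\mathbf 1\mathbf 1^\top$.

The conclusions of Lemma 1 then hold with $\pi(k)=\mathbf 1/n$, $w(k)=\mathbf 1$, $c=\delta=1$ and $\sigma=1/2$. So (i) applies. Taking equalities in (5) makes $\gamma$ and $\eta$ absolute multiples of $1/L$.

Before starting, gossip the array $\mathbf F(0)$ for $\lceil\chi\ln(1+\zeta/(LD))\rceil$ rounds. The result $\mathbf f$ has mean $\bar F(0)$ and satisfies $\|\mathbf f-\mathbf 1\bar f\|\le LD$. Agent $i$ adds a linear function to $\phi_i$, so that its map becomes $F_i(\cdot)-F_i(x^0)+f_i$. These linear functions sum to zero, so $\phi$ and $L$ are unchanged, while now $\zeta\le LD$.

By (17), $O(LD^2/\varepsilon)$ iterations suffice, and each takes $\lceil\chi\rceil$ rounds. ∎

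For this network model, [5] gives the lower bounds $\Omega(\chi LD^2/\varepsilon)$ on rounds and $\Omega(LD^2/\varepsilon)$ on local computations. They apply to algorithms whose iterates lie in the span of local gradients and received vectors. Theorem 2 matches both, apart from the warm-up, which does not depend on $\varepsilon$. As in [5], the gap is measured at the average over agents and time. We require each summand to be convex-concave, as it is in their lower-bound construction; their upper bound with logarithms requires this only of the sum.

## IV. An Analytical Example

For a single agent, extrapolation stabilizes gradient steps on bilinear problems [18]. One might therefore hope to solve P1 by running (2) with

$$\mathbf h(k)=\mathbf F(k)+\vartheta\big(\mathbf F(k)-\mathbf F(k-1)\big)$$

and a small step-size. We show that this fails.

**Proposition 1.** *Fix a strongly-connected directed graph with self-loops and $n\ge2$. For almost every pair of row- and column-stochastic weights $(A,B)$ on its edges, the following holds. For every $\eta>0$, $\vartheta\in\mathbb R$ and $L>0$, there are functions $\phi_i=-\omega_ix'x''$ on $\mathbb R^2$, with $|\omega_i|\le L$ and $\sum_i\omega_i\ne0$, for which (2) has an exponentially growing trajectory satisfying $\bar y(k)=\bar h(k)$.*

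*Proof.* Identify $\mathbb R^2$ with $\mathbb C$, so that $F_i(x)=\mathrm i\omega_ix$, and put $\Omega=\operatorname{diag}(\omega)$. Let $\pi_r$ and $\pi_c$ be the left Perron vector of $A$ and the right Perron vector of $B$, each summing to one. Let $R_A$ and $R_B$ be the group inverses of $I-A$ and $I-B$. Near $\nu=0$, we have the analytic expansions

$$\nu(\nu I+I-A)^{-1}=\mathbf 1\pi_r^\top+\nu R_A+O(\nu^2),\qquad\nu(\nu I+I-B)^{-1}=\pi_c\mathbf 1^\top+\nu R_B+O(\nu^2).$$

Set $\beta=\pi_r^\top\pi_c>0$ and $g=R_A\pi_c+(R_BB)^\top\pi_r$.

We first claim that $g$ is not a multiple of $\mathbf 1$ for almost every $(A,B)$. The graph admits a doubly stochastic $A$, because every edge lies on a cycle. For this $A$ and any $B$ that is not doubly stochastic, $g=R_A\pi_c$ is nonzero and sums to zero. Since $g$ is a rational function on the convex set of admissible weights, the claim follows. We may thus choose $\omega^0\in\mathbb R^n$ with $\mathbf 1^\top\omega^0=0$ and $g^\top\omega^0=-1$.

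For small $\nu\ne0$, a trajectory $\mathbf x(k)=(1+\nu)^k\mathbf x$ of (2), with $\bar y=\bar h$, exists whenever $\nu\mathbf x=-\mathrm i\eta G(\nu)\Omega\mathbf x$. Here

$$G(\nu)=\Big(1+\frac{\vartheta\nu}{1+\nu}\Big)\nu^2(\nu I+I-A)^{-1}(\nu I+I-B)^{-1}B=\beta\mathbf 1\mathbf 1^\top+\nu G_1(\nu),$$

where $G_1$ is analytic near zero. The matrix $G_1(0)$ is real, and

$$\omega^\top G_1(0)\omega=(\mathbf 1^\top\omega)\big(\vartheta\beta\,\mathbf 1^\top\omega+g^\top\omega\big).$$

Take $\mathbf x=(I+\mathrm i\eta G_1(\nu)\Omega)^{-1}\mathbf 1$. The condition for a trajectory then becomes the scalar equation

$$\nu=-\mathrm i\eta\beta\,\omega^\top\big(I+\mathrm i\eta G_1(\nu)\Omega\big)^{-1}\mathbf 1.$$

Let $\omega=\epsilon\omega^0+\epsilon^2\mathbf 1$. For small $\epsilon>0$, the implicit function theorem gives a solution $\nu$, and $\nu=O(\epsilon^2)$ because $\mathbf 1^\top\omega=n\epsilon^2$. Expand the inverse, and replace $G_1(\nu)$ by $G_1(0)$ at a cost of $O(\epsilon^4)$. The terms of first and third order in $\omega$ are purely imaginary. Hence

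$$\operatorname{Re}\nu=-\eta^2\beta\,\omega^\top G_1(0)\omega+O(\epsilon^4)=n\eta^2\beta\epsilon^3+O(\epsilon^4)>0,$$

and $|1+\nu|>1$. ∎

These instances are linear. Algorithm (1), with the same weights, therefore converges geometrically on all of them by Theorem 1(iii).

## V. Conclusions

We have shown that general monotone inclusions can be solved over time-varying directed graphs with constant step-sizes, linear mixing, and one exchange per iteration. Column-stochastic weights preserve the centralized step exactly. Row-stochastic weights turn the remaining disagreement into a time difference, which summation by parts controls without strong monotonicity. The result is convergence of the iterates, an $O(1/k)$ gap for their averages, and the optimal dependence on $\chi$ and $\varepsilon$ for min-max problems on time-varying undirected graphs. Our step-size bounds are conservative and, on general directed sequences, can be exponentially small in $n$. Sharpening them, and obtaining an $O(1/k)$ residual at the last iterate, are not addressed here.
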